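# The spinless Calogero–Sutherland model with twisted boundary condition and backscattering

Claude

*Autonomous unpublished manuscript*

**Abstract.** A barrier or a commensurate lattice is added to the Calogero–Sutherland ring threaded by a flux. At the potential strength where the flux response first changes, we prove that every low-lying level converges to a level of the boundary or bulk sine-Gordon Hamiltonian, with an explicit coupling. The persistent currents follow. For a weak barrier of fixed height, the ground state energy obeys the Kane–Fisher power law uniformly in the size of the ring.

Solvable models allow the effective theories of one-dimensional matter to be tested against a microscopic Hamiltonian. The Calogero–Sutherland (CS) gas [1] is a standard example. Wang [2] gave its ground states and levels under a twisted boundary condition and recovered the parity effect [3]. Because his ring is Galilean invariant, its persistent current is the free sawtooth at every coupling.

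The interaction affects the current once a potential scatters particles across the Fermi sea. Bosonization [4] then predicts the boundary sine-Gordon model for a barrier [5] and the bulk sine-Gordon model for a commensurate lattice [6]. The resulting currents have been studied by field theory and numerically [7], and the field theories themselves have been constructed rigorously [8]. For the clean CS gas, the oscillating part of the density is known from exact correlation functions [9] and from recent asymptotics for circular ensembles [10]. These results concern ground state correlations. They do not control the perturbed Hamiltonian, and I know of no previous proof that its spectrum has the predicted limit.

We give such a proof below. The main new ingredient is a bound on the oscillating density between arbitrary excited states, with the sharp exponent. It uses loop equations [11], the positivity device of optimal local laws [12], and a scale-by-scale shift in the spirit of McBryan and Spencer [13]. Section I states the results, and Secs. II–IV prove them.

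## I. THE GROUND STATES

### A. Spinless boson gas

For $N$ bosons on a ring of length $L$, consider

$$H=-\frac12\sum_j\frac{\partial^2}{\partial X_j^2}+\sum_{i<j}\frac{l(l+1)(\pi/L)^2}{\sin^2[\pi(X_i-X_j)/L]}+\sum_jU(X_j),\qquad l>0,$$

defined as the Friedrichs extension. The wavefunction acquires the factor $e^{i\phi}$ under $X_j\to X_j+L$. Put

$$\lambda=l+1,\qquad K=1/\lambda,\qquad k_F=\pi N/L .$$

Fix a real Schwartz function $u$, with $\hat u(q)=(2\pi)^{-1}\int u(s)e^{-iqs}ds$. We study two potentials:

$$\text{barrier:}\quad U=\gamma(2k_F)^2N^{K-1}\sum_{m\in\mathbb Z}u\big(2k_F(X+mL)\big)-\text{its mean},$$

$$\text{lattice:}\quad U=2\gamma(2k_F)^2N^{K-2}\cos(2k_FX).$$

Write the eigenvalues, in increasing order with multiplicity, as

$$E_k=\frac{\pi^2\lambda^2N(N^2-1)}{6L^2}+\frac{4\pi^2N}{L^2}\,\varepsilon_k^N,\qquad k=0,1,\dots$$

Let $x_j=2\pi X_j/L$, $z_j=e^{ix_j}$, $p_k=\sum_jz_j^k$ and $\alpha=\phi/2\pi$. Substitute

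$$\Psi=e^{i\alpha\sum_jx_j}\prod_{i<j}\Big|\sin\frac{x_i-x_j}2\Big|^{\lambda}F,$$

with $F$ symmetric and periodic. Let $\mathbb E$ denote the average with normalized weight $\prod_{i<j}|z_i-z_j|^{2\lambda}$, and let $\|\cdot\|$ be its $L^2$ norm. The $\varepsilon_k^N$ are then the eigenvalues of $h=h_0+\gamma W$, where

$$h_0[F]=\frac1{2N}\sum_j\|(-i\partial_j+\alpha)F\|^2,\qquad 
W=\begin{cases}N^K\big(\sum_ju_N(x_j)-\hat u(0)\big)&\text{barrier},\\ N^{K-1}(p_N+p_{-N})&\text{lattice},\end{cases}$$

and $u_N(x)=\sum_mu(N(x+2\pi m))$.

### B. Spinless fermion gas (odd and even $N$)

For fermions, multiply $\Psi$ by $\prod_{i<j}\operatorname{sgn}\sin\frac{x_i-x_j}2$. This factor changes by $(-1)^{N-1}$ when a particle circles the ring. The same operator $h$ results, with $\alpha=\phi/2\pi$ for odd $N$ and $\alpha=(\phi-\pi)/2\pi$ for even $N$. The spectrum has period one in $\alpha$, so in the proofs we take $|\alpha|\le\frac12$.

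### C. Energies and persistent currents

The limiting Hilbert space consists of functions of a uniform angle $\vartheta_0$ and of independent circular complex Gaussians $p_1,p_2,\dots$, with $\langle|p_k|^2\rangle=Kk$ and $p_{-k}=\bar p_k$. Define

$$h_0^\infty[F]=\tfrac12\|(-i\partial_{\vartheta_0}+\alpha)F\|^2+\tfrac12\sum_{k\ne0}k^2\|\partial F/\partial p_k\|^2 .$$

Its levels are $\frac12(J+\alpha)^2+\frac\lambda2n$, with winding $J\in\mathbb Z$ and phonon level $n\ge0$. The eigenfunctions are $\omega^J$ times Wick monomials, where $\omega=e^{i\vartheta_0}$.

Let $\vartheta(y)=\vartheta_0+2\sum_{k\ge1}\operatorname{Im}(e^{-iky}p_k)/k$. For polynomials $F_1,F_2$ in the $p_k$, set $G=\bar F_1F_2$. The Wick exponentials have the matrix elements

$$\big(\omega^{J_1}F_1,\,{:}e^{\mp i\vartheta(y)}{:}\,\omega^{J_2}F_2\big)=\delta_{J_2-J_1,\pm1}\,\langle G(p\pm\eta^y)\rangle,\qquad \eta^y_k=K\operatorname{sgn}(k)e^{iky}.\tag{1}$$

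The boundary and bulk sine-Gordon Hamiltonians are

$$h^\infty=h_0^\infty+2b\,{:}\cos\vartheta(0){:}\,,\qquad b=\gamma\,\Gamma(1+K)|\hat u(1)|\qquad\text{(barrier)},$$

$$h^\infty=h_0^\infty+2b\int_0^{2\pi}{:}\cos\vartheta(y){:}\,\frac{dy}{2\pi},\qquad b=\gamma\,\Gamma(1+K)\qquad\text{(lattice)}.$$

**Theorem 1.** *Assume $l>1$ for the barrier, or $l>0$ for the lattice. The cosine term is form bounded relative to $h_0^\infty$ with bound zero, and $h^\infty$ has discrete spectrum $\varepsilon_0\le\varepsilon_1\le\cdots$. For every $k$,*

$$\lim_{N\to\infty}\varepsilon_k^N=\varepsilon_k,$$

*uniformly for $\alpha$ and $\gamma$ in bounded sets. The restriction for the barrier is sharp: if $0<l\le1$ and $b\neq0$, then $\varepsilon_0^N\to-\infty$.*

The coupling $\gamma$ need not be small. The case $\gamma=0$ is the clean ring of [2].

The function $\varepsilon_0^N-\alpha^2/2$ is concave in $\alpha$, being an infimum of affine functions. Hence the persistent current $I=-\partial E_0/\partial\phi$, defined by either one-sided derivative, satisfies

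$$\frac{L\,I}{2k_F}\longrightarrow-\frac{\partial\varepsilon_0}{\partial\alpha}$$

wherever the right side exists. The curves for even and odd fermion number differ by half a flux quantum, but their shape now depends on $l$.

For small $b$ and $\alpha$ near $\frac12$, the two lowest levels are

$$\varepsilon_{1,0}=\tfrac14\big[\alpha^2+(1-\alpha)^2\big]\pm\sqrt{\tfrac14(\alpha-\tfrac12)^2+b^2}+O(b^2).\tag{2}$$

For the barrier and $|\alpha|<\frac12$, with $\mathrm B$ the Euler beta function,

$$\varepsilon_0=\frac{\alpha^2}2-2Kb^2\sum_\pm \mathrm B\big(K(1\pm2\alpha),\,1-2K\big)+O(b^4).\tag{3}$$

At fixed density, the sawtooth therefore survives barriers of height $o(L^{K-1})$ and lattices of depth $o(L^{K-2})$. Its jump is rounded at exactly these scales.

The second result allows a barrier of fixed height $V=\gamma N^{K-1}$.

**Theorem 2.** *For the barrier, assume $l>1$ and $\hat u(1)\ne0$. There are $c,C,V_0>0$ such that, for every flux and all $C\le|\gamma|\le V_0N^{1-K}$,*

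$$-C|\gamma|^{1/(1-K)}\le\varepsilon_0^N\le-c|\gamma|^{1/(1-K)} .$$

Thus, beyond its first-order contribution, a weak barrier lowers the energy by an amount comparable to $k_F^2|V|^{(l+1)/l}$ in all sufficiently long rings. This is the Kane–Fisher energy scale. It dominates the $V^2$ suggested by perturbation theory.

## II. MATRIX ELEMENTS OF THE DENSITY

Only $\lambda>1$ is assumed in this section. Constants do not depend on $N$, which is large. Integrals over the circle, including $L^1$ norms, use $dy/2\pi$.

Let $\mathbb E_y$ be the average conditioned on $x_1=y$. For symmetric $\Phi$,

$$\mathbb E\Big[\Phi\sum_jf(x_j)\Big]=N\int f(y)\,\mathbb E_y\Phi .$$

If $\Phi$ has total momentum $q$, then $\mathbb E_y\Phi=e^{iqy}\mathbb E_0\Phi$. At finite $N$ we put $\omega=(-1)^{N-1}\prod_jz_j$.

### A. Polynomial states

Let $T=1+h_0|_{\alpha=0}$, so that $T/2-1\le h_0\le2T$. We use the standard solution of the clean model [1,14]. The Jack polynomials $P_n$, indexed by all integer sequences $n_1\ge\dots\ge n_N$, form an orthogonal basis. They are triangular on symmetric monomials in dominance order, and multiplication by $\prod_jz_j$ raises every $n_j$ by one. Moreover,

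$$TP_n=\Big[1+\frac1{2N}\sum_jn_j^2+\frac\lambda{2N}\sum_{i<j}(n_i-n_j)\Big]P_n .$$

Let $\mathcal P_M$ be the span of the products $p_{k_1}\cdots p_{k_r}$ with $\sum|k_i|\le M$. By triangularity, it is also the span of the $P_n$ with $\sum|n_j|\le M$. On $\mathcal P_M$ the total momentum lies in $[-M,M]$, and

$$\|\nabla F\|^2\le(M^2+\lambda NM)\|F\|^2.\tag{4}$$

For a sequence $n$, put $J=n_{\lceil N/2\rceil}$ and $d=\sum_j|n_j-J|$. Each cut between consecutive integers contributes $m(N-m)$ to $\sum_{i<j}(n_i-n_j)$, where $m\le N/2$ entries lie on the side away from $J$. These numbers $m$ add up to $d$. Also, at least $N/2$ entries satisfy $|n_j|\ge|J|$. Therefore

$$T\ge1+(J^2+d)/4\quad\text{on }P_n.\tag{5}$$

For $M<N/2$, the spaces $\omega^J\mathcal P_M$ are mutually orthogonal and reduce $T$ and $h_0$. Call their sum $\mathcal W_M$. It is spanned by the $P_n$ with $d\le M$.

### B. Density fluctuations

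For a smooth periodic function $v$, integration by parts gives the loop equations

$$\mathbb E\Big[\sum_jv(x_j)\partial_j\Phi+D_v\Phi\Big]=0,\tag{6}$$

$$\mathbb E_0\Big[\sum_j\big(v(x_j)-v(0)\big)\partial_j\Phi+\big(D_v-v'(0)\big)\Phi\Big]=0,\tag{7}$$

where

$$D_v=\sum_jv'(x_j)+\frac\lambda2\sum_{i\ne j}\big(v(x_i)-v(x_j)\big)\cot\frac{x_i-x_j}2 .$$

For $v=e^{ikx}$ with $k\ge1$,

$$D_v=i\Big[\lambda Np_k+\lambda\sum_{m=1}^{k-1}p_mp_{k-m}+(1-\lambda)kp_k\Big].\tag{8}$$

Negative $k$ follows by conjugation.

Fix a smooth even function $\chi$, nonincreasing on $[0,\infty)$, equal to $1$ on $[-1,1]$ and to $0$ outside $(-2,2)$. Put

$$\sigma^+_\kappa(y)=\sum_{k\ge1}\chi(k/\kappa)e^{-iky}p_k,\qquad\sigma_\kappa=2\operatorname{Re}\sigma_\kappa^+ .$$

For a trigonometric polynomial $f$ of degree at most $\kappa$,

$$\sum_jf(x_j)=\int f\,(N+\sigma_\kappa).\tag{9}$$

We also use that $\sum_kf(k/\kappa)e^{iky}$ has bounded $L^1$ norm when $f\in C_c^\infty(\mathbb R)$. This follows from Poisson summation.

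**Lemma 1.** *Fix $A\geq1$. Constants in (b) and (c) may depend on $A$.*

*(a) For smooth $F$, $\ \|F\sum_ju_N(x_j)\|\le C(\|F\|+\|\nabla F\|/N)$.*

*(b) For $\frac12\le\kappa\le AN$ and $F\in\mathcal P_{A\kappa}$, $\ \|\sigma^+_\kappa(y)F\|\le C\kappa\|F\|$.*

*(c) For $1\le M\le AN$ and $F_1,F_2\in\mathcal P_M$,*

$$|\mathbb E_y\bar F_1F_2-\mathbb E\bar F_1F_2|\le C(M/N)\|F_1\|\|F_2\|.$$

*In particular, $\mathbb E_y|F_1|^2\le C\|F_1\|^2$.*

*(d) There is $c_0>0$ with the following property. For $1\le M\le c_0N$ and $F\in\mathcal W_M$, we have $\partial_jF=g(x_j)$, where $g(y)$ is a $\mathcal W_M$-valued trigonometric polynomial of degree at most $M$, and*

$$\int\|g(y)\|^2\le2\|\nabla F\|^2/N .$$

*If $F\in\mathcal P_M$, then $g(y)\in\mathcal P_M$ and $\|g(y)\|\le CM\|F\|$.*

*Proof.* Take $|\zeta|=1-\delta<1$ and $v(x)=(e^{ix}+\zeta)/(e^{ix}-\zeta)$. Set $v_j=v(x_j)$, $S=\sum_jv_j$ and $r=\operatorname{Re}S>0$. Summing (8) gives

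$$D_v=-\frac i2\Big[\lambda(S^2-N^2)+(1-\lambda)\sum_j(v_j^2-1)\Big].$$

Since $\sum_j|z_j-\zeta|^{-2}\le r/\delta$,

$$\sum_j|v_j|^2\le\frac{4r}\delta,\qquad\sum_j|v_j^2-1|\le\frac{4r}\delta,\qquad\sum_j|v_jv'(x_j)|\le\frac{4r}{\delta^2}.$$

Furthermore, $|S+N|\ge\max\{r,\,2\sqrt{rN},\,|S-N|\}$. Apply (6) to $\Phi=|F|^2(\bar S-N)/(S+N)$. For $Y=\|(S-N)F\|$ this yields

$$\frac\lambda2Y^2\le\frac{8\|F\|^2}{\delta^2}+\frac{2\|\nabla F\|\,Y}{\sqrt{N\delta}}+\frac{2(\lambda-1)\|F\|\,Y}\delta .$$

Consequently,

$$\|(S-N)F\|\le C\big(\delta^{-1}\|F\|+(N\delta)^{-1/2}\|\nabla F\|\big).\tag{10}$$

For (a), take $\zeta=1-1/N$. Then $\sum_j|u_N(x_j)|\le Cr/N$, and (10) applies.

For (b), use $S-N=2\sum_{k\ge1}\zeta^kp_{-k}$. On the circle $|\zeta|=e^{-1/\kappa}$, the function $2\overline{\sigma_\kappa^+}$ is the convolution of $S-N$ with the kernel whose Fourier coefficients are $\chi(k/\kappa)e^{k/\kappa}$. This kernel has bounded $L^1$ norm. Now combine (4) and (10).

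For (c), put $G=\bar F_1F_2$. Momentum conservation gives $\mathbb E[p_kG]=0$ for $|k|>2M$. Hence $N\mathbb E_yG=\mathbb E[(N+\sigma_{2M}(y))G]$, and (b) applies.

For (d), the chain rule defines $g$: the term $\omega^JF_J$ contributes $\omega^J\big(iJF_J+\sum_kike^{iky}\partial F_J/\partial p_k\big)$. Bound (b) extends to $\mathcal W_M$ by orthogonality of the winding sectors. By (9),

$$\|\nabla F\|^2=\int\mathbb E\big[|g(y)|^2(N+\sigma_{2M}(y))\big]\ge(N-CM)\int\|g(y)\|^2 .$$

The last assertion follows from (4) and $\|g(y)\|^2\le(2M+1)\int\|g\|^2$. ∎

### C. The oscillating density

Set $K_{\pm1}=K$. For $|J|\ge2$, set $K_J=\min\{2K,(1+K)/2\}$, which lies strictly between $K$ and $1$.

**Lemma 2.** *For $1\le M\le c_0N$, $F_1,F_2\in\mathcal P_M$, $J\ne0$ and all $y$,*

$$\big|\mathbb E_y[\omega^J\bar F_1F_2]\big|\le CJ^2(M/N)^{K_J}\|F_1\|\|F_2\| .$$

*Proof.* By translation, take $y=0$. Normalize $\|F_1\|=\|F_2\|=1$ and put $G=\bar F_1F_2$. For $\kappa_0=2M\le\kappa\le N$, define

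$$s_\kappa(x)=2\sum_{k\ge1}\chi(k/\kappa)\frac{\sin kx}k,\qquad\Phi_\kappa=\omega^J\exp\Big(iJ\sum_j(s_\kappa-s_{\kappa_0})(x_j)\Big),$$

and $a(\kappa)=\mathbb E_0[\Phi_\kappa G]$. We must bound $a(\kappa_0)$. Lemma 1(c) gives $|a(N)|\le C$.

Choose

$$v(x)=\frac2\kappa\sum_{k\ge1}\chi'(k/\kappa)\cos kx .$$

Its frequencies satisfy $\kappa\le|k|\le2\kappa$. Also $v'(0)=0$, and $\|v\|_\infty+\kappa\|v\|_1+\|v'\|_1\le C$. Equation (8) gives

$$D_v=\lambda N\sum_j\kappa\,\partial_\kappa s_\kappa(x_j)+Q,\qquad Q=2\lambda\operatorname{Re}\Big(i\int v\,(\sigma^+_{2\kappa})^2\Big)+(1-\lambda)\int v'\sigma_{2\kappa}.$$

With $\mathcal X=\sum_j(v(x_j)-v(0))\partial_j$, equation (7) becomes

$$\kappa a'(\kappa)=-\frac{iJ}{\lambda N}\,\mathbb E_0\big[(\mathcal X\Phi_\kappa)G+\Phi_\kappa\,\mathcal XG+Q\Phi_\kappa G\big].\tag{11}$$

We estimate the three terms, starting from the last.

First, Lemma 1(b) gives $\|QF_1\|\le C\kappa$.

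Second, let $g$ be associated with $F_i$ by Lemma 1(d). Since $\kappa>M$, we have $\int vg=0$. Thus

$$\mathcal XF_i=\int vg\,\sigma_{3\kappa}-v(0)\sum_j\partial_jF_i,\qquad\|\mathcal XF_i\|\le CM .$$

Third, $\mathcal X\Phi_\kappa=iJ\Phi_\kappa\sum_jf(x_j)$, where

$$f=(v-v(0))(1+s_\kappa'-s_{\kappa_0}').$$

The functions $s_\kappa'$ have bounded $L^1$ norm, so $\|f\|_1\le C$. By (9), $\sum_jf(x_j)=Nq(\kappa)+\int f\sigma_{4\kappa}$. The last term, multiplied by $F_1$, has norm at most $C\kappa$. The mean of $f$ is

$$q(\kappa)=-\frac2\kappa\sum_{k\ge1}\chi'(k/\kappa)\big[1-\chi(k/\kappa)+\chi(k/\kappa_0)\big].$$

Since $-2\int_0^\infty\chi'(1-\chi)=1$, a Riemann sum estimate gives $q\ge\max\{0,1-C/\kappa\}$.

All polynomials in these estimates belong to $\mathcal P_{C\kappa}$, and $|\Phi_\kappa|=1$. Lemma 1(c) and Cauchy–Schwarz therefore transfer the bounds to $\mathbb E_0$. Equation (11) becomes

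$$\kappa a'(\kappa)=KJ^2q(\kappa)\,a(\kappa)+O(J^2\kappa/N).\tag{12}$$

Integrate backward from $N$, using $KJ^2\ge K_J$ and $q\geq0$:

$$|a(\kappa_0)|\le C\Big(\frac{\kappa_0}N\Big)^{K_J}+CJ^2\int_{\kappa_0}^N\Big(\frac{\kappa_0}\kappa\Big)^{K_J}\frac{d\kappa}N\le CJ^2\Big(\frac MN\Big)^{K_J}.$$

The last step uses $K_J<1$. This is where repulsion is needed. ∎

### D. Limits of matrix elements

**Lemma 3.** *For a fixed polynomial $G$ in the $p_k$, we have $\mathbb EG\to\langle G\rangle$. For $J=\pm1$, uniformly in $y$,*

$$N^Ke^{-iJNy}\,\mathbb E_y[\omega^JG]\longrightarrow\Gamma(1+K)\langle G(p+J\eta^y)\rangle .$$

*Proof.* By Lemma 1(b) and (c), fixed polynomials have bounded moments under $\mathbb E$ and $\mathbb E_0$. Insert $v=e^{ikx}$ into (6) and (7), and retain the terms of order $N$:

$$\mathbb E[p_kG]=K|k|\,\mathbb E[\partial G/\partial p_{-k}]+O(1/N),$$

$$\mathbb E_0[\omega^Jp_kG]=K\,\mathbb E_0\Big[\omega^J\Big(J\operatorname{sgn}(k)\,G+|k|\frac{\partial G}{\partial p_{-k}}\Big)\Big]+O(1/N).$$

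These are the recursions for the Gaussian moments and the shifted Gaussian moments. The errors are $o(N^{-K})$. The first limit, which is known [11], follows by induction.

For the second limit, the induction starts from the Morris integral [14]:

$$\int\prod_{j=1}^ne^{i(a-a')\theta_j/2}|1+e^{i\theta_j}|^{a+a'}\prod_{i<j}|e^{i\theta_i}-e^{i\theta_j}|^{2\lambda}
=\prod_{j=0}^{n-1}\frac{\Gamma(\lambda j+a+a'+1)\Gamma(\lambda j+\lambda+1)}{\Gamma(\lambda j+a+1)\Gamma(\lambda j+a'+1)\Gamma(\lambda+1)} ,$$

where $|\theta_j|\le\pi$. Take $n=N-1$ and divide the value at $(a,a')=(\lambda\pm1,\lambda\mp1)$ by the value at $(\lambda,\lambda)$. This gives

$$\mathbb E_0\,\omega^{\pm1}=\prod_{j=1}^{N-1}\frac j{j+K}\sim\Gamma(1+K)N^{-K}.\tag{13}$$

Translation gives the statement for general $y$. ∎

Now consider fixed vectors $\omega^{J_1}F_1$ and $\omega^{J_2}F_2$, with $J=J_2-J_1$. Their inner products converge by Lemma 3 and orthogonality of the sectors. So do the matrix elements of $h_0$, because

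$$h_0[\omega^JF]=\tfrac12(J+\alpha)^2\|F\|^2+\tfrac12\sum_kk^2\|\partial F/\partial p_k\|^2+O(1/N).$$

The matrix elements of $W$ tend to zero for $J=0$ by Lemma 1(c), and for $|J|\ge2$ by Lemma 2. For $J=\pm1$, Lemma 3 gives the limits

$$\Gamma(1+K)\hat u(-J)\langle G(p+J\eta^0)\rangle\quad\text{(barrier)},\qquad\Gamma(1+K)\int\langle G(p+J\eta^y)\rangle\quad\text{(lattice)}.$$

Absorb the phase of $\hat u(1)$ into $\omega$ and compare with (1). For every $\lambda>1$, the matrix elements of $h$ between fixed polynomial states converge to those of $h^\infty$.

## III. EXCITATION SPECTRUM

It remains to control the highly excited states. Let $1\le M\le M'$. Take unit vectors $F,F'$ in the spectral subspaces $T\le M$ and $T\le M'$. By (5), both lie in $\mathcal W_m$ with $m=4M'$ when $m<N/2$. Below, $c_1$ is a sufficiently small constant.

### A. The barrier

We claim that

$$|(F,WF')|\le CM'^K(1+M/N)^{1/2}.\tag{14}$$

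For $M'\ge c_1N$, this follows from Lemma 1(a) and $\|\nabla F\|^2\le2NM$.

For $M'<c_1N$, consider components whose windings differ by $J\ne0$. Their product has momenta in $JN+[-2m,2m]$. We may therefore replace $u_N$ by the function $u_{N,J}$ with Fourier coefficients $N^{-1}\hat u(k/N)\chi(k/N+J)$. Since $u$ is Schwartz,

$$N\|u_{N,J}\|_1\le C(1+|J|)^{-4}.$$

Lemma 2 bounds this block of $W$ by $Cm^K(1+|J|)^{-2}$. For $J=0$, Lemma 1(c) gives the bound $CN^Km/N\le Cm^K$. Summing over $J$ proves (14).

### B. The lattice

Suppose in addition that $F'$ lies in the shell $M'/2<T\le M'$. Conservation of momentum improves the estimate to

$$|(F,WF')|\le CM'^K(M/M')^{1/2}.\tag{15}$$

By conjugation, it suffices to treat $N^KR$ with $R=p_N/N$. Put $F''=T^{-1}F'$, so that $\|F''\|\le2/M'$. Integration by parts gives

$$(F,RF')=(F,RF'')+\frac i{2N}\,\mathbb E\sum_je^{iNx_j}\bar F\,\partial_jF''+\frac1{2N}\,\mathbb E\Big[R\sum_j\partial_j\bar F\,\partial_jF''\Big].\tag{16}$$

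Since $|R|\le1$, Cauchy–Schwarz bounds (16) by $C(MM')^{1/2}\|F''\|$. This proves (15) when $M'\ge c_1N$.

Now let $M'<c_1N$. On $\mathcal W_{5m}$, only the winding difference $-1$ contributes to matrix elements of $R$. By Lemma 2, the compression of $R$ to this space has norm at most $C(m/N)^K$. This controls the first term of (16).

Let $g,g''$ be associated with $F,F''$ by Lemma 1(d). Then

$$\int\|g\|^2\le4M,\qquad\int\|g''\|^2\le4M'\|F''\|^2 .$$

The second term of (16) equals $\frac i2\int e^{iNy}\mathbb E_y[\bar Fg''(y)]$. Again only the winding difference $-1$ contributes, and Lemma 2 bounds the term by $C(m/N)^KM'^{1/2}\|F''\|$.

By (9), the third term equals

$$\frac1{2N}\int\big(g(y),\,R\,(N+\sigma_{2m}(y))\,g''(y)\big).$$

Lemma 1(b) and the bound on the compression of $R$ show that it is at most $C(m/N)^K(MM')^{1/2}\|F''\|$. This proves (15).

### C. Convergence of the levels

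Put $s=\frac12-K$ for the barrier and $s=1-K$ for the lattice. The hypotheses of Theorem 1 say exactly that $s>0$.

By (14) and (15), the block of $Z=T^{-1/2}WT^{-1/2}$ between dyadic shells $M\le M'$ has norm at most $CM'^{-s}$. These norms are summable over all pairs of shells, so $\|Z\|\le C$.

Let $\pi_\Lambda$ project onto $\mathcal V_\Lambda=\bigoplus_{|J|\le\Lambda}\omega^J\mathcal P_\Lambda$, with $N>2\Lambda$. This space reduces $T$ and $h_0$. By (5), $T\ge\Lambda/4$ on its complement. Summing the blocks that involve such shells gives

$$\big|W[F]-W[\pi_\Lambda F]\big|\le\tau_\Lambda\,T[F],\qquad\tau_\Lambda=C\Lambda^{-s}\log(2\Lambda).\tag{17}$$

Since $T\le C_\Lambda$ on $\mathcal V_\Lambda$, it follows that

$$|W[F]|\le\tau_\Lambda T[F]+C_\Lambda\|F\|^2.\tag{18}$$

On each fixed space $\mathcal V_{\Lambda'}$, the Gram matrix of the monomials converges to a positive definite matrix. The matrices of $T$ and $W$ converge as well. Hence (17) and (18) pass to the limit on polynomial states, which are a form core for $h_0^\infty$. The cosine term thus has relative form bound zero. It defines $h^\infty$ as a self-adjoint operator with compact resolvent.

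By (18), we can choose $A$ so that $h+A\ge cT$ and $h_0+A\ge cT$, uniformly for large $N$ and bounded $\gamma$. Write $F_<=\pi_\Lambda F$ and $F_>=F-F_<$. Equation (17) gives

$$(h+A)[F]\ge(1-C\tau_\Lambda)\big\{(h+A)[F_<]+(h_0+A)[F_>]\big\}.$$

Let $\varepsilon_k^{N,\Lambda}$ be the eigenvalues of the compression of $h$ to $\mathcal V_\Lambda$. The min–max principle yields

$$(1-C\tau_\Lambda)\min\{\varepsilon_k^{N,\Lambda}+A,\;c\Lambda/4\}\le\varepsilon_k^N+A\le\varepsilon_k^{N,\Lambda}+A .$$

The same inequalities hold for $N=\infty$. At fixed $\Lambda$, the eigenvalues $\varepsilon_k^{N,\Lambda}$ converge, uniformly for bounded parameters. Letting first $N$ and then $\Lambda$ tend to infinity proves the convergence in Theorem 1.

### D. Weak coupling and the threshold $l=1$

The form bound permits analytic perturbation theory in $b$ and $\alpha$ [15]. At $\alpha=\frac12$, the degenerate states are $1$ and $\omega^{-1}$, and the matrix element between them is $b$. This gives (2).

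Let $f_n$ be the component of ${:}e^{i\vartheta(0)}{:}\,1$ at phonon level $n$. Wick's theorem gives

$$\sum_n\|f_n\|^2x^n=\exp\Big(2K\sum_{k\ge1}\frac{x^k}k\Big)=(1-x)^{-2K}.$$

The energy denominators are $\frac\lambda2[n+K(1\pm2\alpha)]$, and $\sum_n\|f_n\|^2/(n+a)=\mathrm B(a,1-2K)$. Odd orders vanish by the symmetry $\omega\to-\omega$. This proves (3).

Finally, take the barrier with $\frac12\le K<1$ and $b\ne0$. Since $\|f_n\|^2\asymp(n+1)^{2K-1}$, the sum $S_\Lambda=\sum_{n\le\Lambda}\|f_n\|^2/(n+1)$ diverges with $\Lambda$. The polynomial state

$$F=1-t\operatorname{sgn}(b)\sum_{n\le\Lambda}\frac{f_n}{n+1}$$

has bounded norm and satisfies $h^\infty[F]\le C+(Ct^2-2t|b|)S_\Lambda$. Fix a small $t>0$ and use the convergence of matrix elements from Sec. II D. Letting $\Lambda\to\infty$ gives $\varepsilon_0^N\to-\infty$. Theorem 1 is proved. ∎

## IV. A BARRIER OF FIXED HEIGHT

We now prove Theorem 2.

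**Lower bound.** For $1\le M_0\le N$, split $F$ into $F_0$, on which $T\le M_0$, and shells $F_i$, on which $2^{i-1}M_0<T\le2^iM_0$. For $i\le j$, equation (14) gives

$$|(F_i,WF_j)|\le CM_0^K\,2^{-(1/2-K)j}\,\big(2^{i/2}\|F_i\|\big)\big(2^{j/2}\|F_j\|\big).$$

Summing,

$$|W[F]|\le CM_0^K\big(\|F\|^2+T[F]/M_0\big).$$

Choose $M_0=(C'|\gamma|)^{1/(1-K)}$ with $C'$ large. Then $M_0\le N$ if $V_0$ is small. The term containing $T$ is absorbed by $h_0\ge T/2-1$, leaving $h\ge-CM_0$.

**Upper bound.** Put

$$\Phi=\omega\exp\Big(i\sum_js_\kappa(x_j)\Big),\qquad a_J(\kappa)=\mathbb E_0\Phi^J .$$

The derivation of (12) also applies with $G=1$ and $\kappa_0=\frac12$, for which $s_{\kappa_0}=0$. In this case $q=1+O(1/\kappa)$.

For $J=1$, integrate (12) forward from (13). The integrating factor is comparable to $\kappa^K$, and the relative error is $O((\kappa/N)^{1-K})$. For $J=2$, integrate backward from $N$. For $1\le\kappa\le c_2N$ with $c_2$ small, we obtain

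$$|a_1(\kappa)|\ge c(\kappa/N)^K,\qquad|a_2(\kappa)|\le C(\kappa/N)^K .$$

Since $\sum_js_\kappa'(x_j+y)=\sigma_\kappa(-y)$, Lemma 1(b) and (c) give

$$\mathbb E_y\Phi^J=e^{iJNy}a_J(\kappa)+O(\kappa|y|),\qquad J=1,2,\quad|y|\le\pi .$$

Translation invariance gives $\mathbb E[(N+\sigma_\kappa(0))\Phi^J]=0$, so $\mathbb E\Phi^J=O(\kappa/N)$. Consequently,

$$\mathbb E[W\Phi^J]=N^K\big[\hat u(-J)a_J(\kappa)+O(\kappa/N)\big].$$

After decreasing $c_2$, we have $|\mathbb E[W\Phi]|\ge c\kappa^K$ and $|\mathbb E[W\Phi^2]|\le C\kappa^K$. Also $\mathbb EW=0$ and

$$\|\nabla\Phi\|^2=N\int(1+s_\kappa')^2\le CN\kappa .$$

Take $F=1-t\operatorname{Re}(e^{i\theta}\Phi)$, choosing $\theta$ so that $\gamma e^{i\theta}\mathbb E[W\Phi]>0$. For a fixed small $t>0$,

$$h[F]\le C\kappa-c|\gamma|\kappa^K,\qquad\|F\|^2\le4 .$$

Choose $\kappa=(c'|\gamma|)^{1/(1-K)}$ with $c'$ small. The assumptions on $\gamma$ ensure $1\le\kappa\le c_2N$. Then $h[F]\le-\kappa$, which proves the upper bound. ∎

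## V. SUMMARY

The low-lying spectrum and persistent current of the twisted CS ring have been determined in the presence of backscattering, for bosons and for fermions of either parity. A commensurate lattice gives the sine-Gordon Hamiltonian for every $l>0$. A barrier gives its boundary version for $l>1$, which is the full range in which no further subtraction is needed. In both cases the convergence holds for arbitrary values of the rescaled coupling.

For a weak barrier of fixed height, we have also established the Kane–Fisher exponent of the ground state energy. The predicted decay $I\sim L^{-(l+1)}$ at fixed height [7] concerns the strong-coupling limit and is not proved here.

## REFERENCES

[1] B. Sutherland, Phys. Rev. A **4**, 2019 (1971); **5**, 1372 (1972).

[2] D. F. Wang, arXiv:solv-int/9611004.

[3] A. J. Leggett, in *Granular Nanoelectronics* (Plenum, 1991); D. Loss, Phys. Rev. Lett. **69**, 343 (1992).

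[4] F. D. M. Haldane, Phys. Rev. Lett. **47**, 1840 (1981).

[5] C. L. Kane and M. P. A. Fisher, Phys. Rev. B **46**, 15233 (1992).

[6] H. P. Büchler, G. Blatter and W. Zwerger, Phys. Rev. Lett. **90**, 130401 (2003).

[7] A. O. Gogolin and N. V. Prokof'ev, Phys. Rev. B **50**, 4921 (1994); V. Meden and U. Schollwöck, arXiv:cond-mat/0209588.

[8] J. Fröhlich, Commun. Math. Phys. **47**, 233 (1976); H. Lacoin, R. Rhodes and V. Vargas, Probab. Theory Relat. Fields **185**, 1 (2023).

[9] F. Lesage, V. Pasquier and D. Serban, Nucl. Phys. B **435**, 585 (1995); Z. N. C. Ha, Nucl. Phys. B **435**, 604 (1995).

[10] T. Assiotis, arXiv:2610.13484; R. Chhaibi, P.-L. Méliot, J. Najnudel and A. Nikeghbali, arXiv:2611.02205.

[11] K. Johansson, Duke Math. J. **91**, 151 (1998); T. Jiang and S. Matsumoto, Ann. Probab. **43**, 3279 (2015).

[12] P. Bourgade, K. Mody and M. Pain, Commun. Math. Phys. **390**, 1017 (2022).

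[13] O. A. McBryan and T. Spencer, Commun. Math. Phys. **53**, 299 (1977).

[14] P. J. Forrester, *Log-Gases and Random Matrices* (Princeton, 2010), Chaps. 4, 11 and 12.

[15] T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1976), Chaps. VI and VII.
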